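\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bdry}{\partial}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for generalized Whitehead doubles]{A short proof of the Strong Slope Conjecture for twisted generalized Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Motegi and Takata showed that, under hypotheses on the degree of the colored Jones function of a knot, the Slope Conjecture and the Strong Slope Conjecture pass from the knot to its twisted generalized Whitehead doubles. We give a short direct proof, based on one alternating tangle that serves for both signs of the clasp. The degrees come from counting state circles. The surfaces come from a checkerboard surface and a twice-punctured disk. We use neither $6j$--symbols nor the classification of surfaces in two-bridge link exteriors. One borderline case of the assertion about the Slope Conjecture, which the original argument also omits, is settled only in part.
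\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset S^3$ be a knot with exterior $E(K)$. Two conjectures, one of Garoufalidis \cite{Gar} and one of Kalfagianni and Tran \cite{KT}, predict that the degrees of the colored Jones polynomials of $K$ detect essential surfaces in $E(K)$. We recall them with the conventions of \cite{BMT}.

Put $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$. The colored Jones polynomials $J_{K,n}(q)$, $n\ge1$, are normalized so that $J_{K,1}=1$, the unknot has value $[n]$, and $J_{K,2}/[2]$ is the Jones polynomial. By \cite{GL,Gqqp}, for large $n$ the maximum degree $d_+[J_{K,n}]$ equals a quasi-polynomial
\[
\delta_K(n)=a(n)n^2+b(n)n+c(n)
\]
with periodic rational coefficients. The numbers $4a(n)$ are the \emph{Jones slopes} of $K$. We write $a_1=a(1)$ and $b_1=b(1)$.

A properly embedded surface, not necessarily connected, is \emph{essential} if its components are orientable, incompressible and boundary-incompressible. The slope of the boundary of an essential surface in $E(K)$ is a \emph{boundary slope} of $K$. For a surface $S$ with finite boundary slope, let $\#S$ be $|\bdry S|$ times the denominator of the slope. This is the number of times $\bdry S$ crosses a meridian. We say that $K$ \emph{satisfies $SS(n)$} if $E(K)$ contains an essential surface $S$ with slope $4a(n)$ and $\chi(S)/\#S=2b(n)$.

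\begin{conjecture}[\textbf{Slope Conjecture} \cite{Gar}]
All Jones slopes of a knot are boundary slopes of that knot.
\end{conjecture}

\begin{conjecture}[\textbf{Strong Slope Conjecture} \cite{KT}, in the form used in \cite{BMT}]
Each Jones slope of a knot $K$ is $4a(n)$ for some $n$ such that $K$ satisfies $SS(n)$.
\end{conjecture}

Both conjectures hold for torus knots and adequate knots \cite{Gar,FKP,KT}. Under additional hypotheses they are preserved by cabling and connected sum \cite{KT,BMTcable}, by Mazur doubling \cite{BMTmazur}, and by the doubling operations considered here \cite{BMT}.

\subsection{Main results}

Fix integers $\tau$ and $\omega\neq0$, and an unknotted solid torus $V\subset S^3$. Plumb a band along the core of $V$, with $\tau$ right-handed full twists, to a small unknotted band with $\omega$ right-handed full twists. Let $k\subset V$ be the boundary of this surface. Thus $k$ consists of two oppositely oriented strands running around $V$, closed up by a \emph{clasp}, which we draw as a vertical column of $2|\omega|$ crossings. Embed $V$ as a tubular neighborhood of $K$, preserving the orientation and the preferred longitude. The image of $k$ is the \emph{$\tau$--twisted, $\omega$--generalized Whitehead double} $W=W^\tau_\omega(K)$. For example, $W^0_1(K)$ is the untwisted double with negative clasp.

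\begin{theorem}\label{main}
Let $K$ be a knot such that $\delta_K$ has period at most $2$, $d_+[J_{K,n}]=\delta_K(n)$ for every $n\ge1$, and $b_1\le0$. If $\omega>0$ and $b_1=0$, assume that $a_1\ne\tau/4$.
\begin{enumerate}
\item If $K$ satisfies the Slope Conjecture, then so does $W$, except possibly when
\begin{equation}\label{star}
\omega<0,\qquad b_1=0,\qquad a_1=\tfrac{\tau}{4}+\tfrac18. \tag{$*$}
\end{equation}
In case \eqref{star}, the largest Jones slope of $W$ is a boundary slope.
\item If $K$ satisfies $SS(1)$, then $W$ has exactly one Jones slope and satisfies $SS(1)$. Hence $W$ satisfies the Strong Slope Conjecture.
\end{enumerate}
\end{theorem}

Following \cite{BMT}, we say that $K$ satisfies the \emph{Sign Condition} if the sign of the leading coefficient of $J_{K,n}$ depends only on the parity of $n$.

\begin{theorem}\label{sign}
Let $\omega>0$. Suppose that $K$ satisfies the Sign Condition, that $\delta_K$ has period at most $2$, and that $b_1\le 0$. Then $W$ has exactly one Jones slope. If $K$ satisfies the Slope Conjecture, then so does $W$. If $K$ satisfies $SS(1)$, then so does $W$.
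\end{theorem}

\begin{remark}\label{compare}
These are Theorems 1.6 and 1.7 of Baker, Motegi and Takata \cite{BMT}, with two differences.
\begin{enumerate}
\item The hypothesis ``$b_1=0$ implies $a_1\neq\tau/4$'' is imposed throughout in \cite{BMT}. We do not need it when $\omega<0$, or in Theorem~\ref{sign}.
\item The printed statement of \cite[Theorem 1.6(1)]{BMT} does not exclude \eqref{star}. However, its proof rests on the degree formula \cite[Proposition 2.4]{BMT}, which omits exactly this case. We do not prove the full Slope Conjecture for $W$ in case \eqref{star} either. That case cannot occur if $K$ satisfies $SS(1)$, or if $a(n)$ and $b(n)$ are constant (Section~\ref{sec:strong} and Remark~\ref{borderline}).
\end{enumerate}
\end{remark}

\subsection{Earlier work and the present method}

The proof in \cite{BMT} writes the colored Jones polynomial of $W$ as a double sum involving $6j$--symbols. It then maximizes a piecewise quadratic function, separately for each sign of $\omega$. To find the surfaces, it tabulates the essential surfaces in the exterior of a two-bridge link, using the classification of Floyd and Hatcher \cite{FH} and the slope calculations of Hoste and Shanahan \cite{HS}.

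We replace both steps. When $\omega<0$, moving one half twist out of the clasp turns it into a tangle of the same kind as the clasp with $\omega>0$. For this tangle, the colored Jones polynomial of $W$ is a single sum whose coefficients are read off from one Kauffman state (Section~\ref{sec:jones}). The checkerboard surface of the same state, summed with meridian disks of $V$, gives the surfaces that we glue to those of $K$. They are essential because their complements split into $I$--bundles and one solid torus (Section~\ref{sec:surfaces}).

The tools are not new. Fusion was applied to doubles by Tanaka \cite{Tan} and in \cite{BMT}. Lemma~\ref{adequate} is the adequacy argument of Lickorish and Thistlethwaite \cite{LT}, as extended to Jones--Wenzl idempotents by Armond \cite{Arm}. The link between the all-$B$ state surface and the Jones slope is due to Futer, Kalfagianni and Purcell \cite{FKP}. Our test for essential surfaces combines the no-monogon condition of Floyd and Oertel \cite{FO} with Gabai's product disks \cite{Gab}; bigon regions serve as product disks in Lackenby's work \cite{Lac}. Our surfaces have the slopes and Euler characteristics of those selected in \cite{BMT}, and we glue them along $\bdry E(K)$ as is done there. No result of \cite{BMT} is used.

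\section{The colored Jones function of the double and its degree}\label{sec:jones}

Throughout the paper we put $s=4a_1$ and
\[
(t,\sigma,\chi_0)=
\begin{cases}
(\tau,\ 0,\ -1) & \text{if } \omega>0,\\
(\tau+\frac12,\ -4\omega,\ 1+2\omega) & \text{if } \omega<0.
\end{cases}
\]
The aim of this section is the following formula.

\begin{proposition}\label{degree}
Suppose that $\delta_K$ has period at most $2$, that $b_1\le0$, and that one of the following holds:
\begin{itemize}
\item[(A)] $d_+[J_{K,n}]=\delta_K(n)$ for every $n\ge1$, and $(s,b_1)\neq(t,0)$;
\item[(B)] $\omega>0$ and $K$ satisfies the Sign Condition.
\end{itemize}
Then $\delta_W$ is a polynomial $a_Wn^2+b_Wn+c_W$, with
\[
(4a_W,\,2b_W)=
\begin{cases}
(\sigma,\ \chi_0) & \text{if } s\le t,\\
\bigl(\sigma+4(s-t),\ \chi_0-2(s-t)+4b_1\bigr) & \text{if } s>t.
\end{cases}
\]
\end{proposition}

\subsection{One tangle for both clasps}

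Draw the clasp in a cylinder $B=D^2\times[0,1]\subset V$ whose axis runs from left to right on the page. Call a crossing \emph{rising} if its over-strand goes from southwest to northeast. A vertical column of rising crossings is a right-handed twist, and a horizontal row of them is a left-handed twist. The $B$--resolution of a rising crossing is a pair of horizontal arcs.

Let $T\subset B$ be the tangle obtained by stacking $r$ horizontal rows of rising crossings, joining the two lower ends of each row to the two upper ends of the next. We take
\begin{itemize}
\item $r=2\omega$ rows of one crossing each, if $\omega>0$;
\item $r=2$ rows, with $1$ and $2|\omega|-1$ crossings, if $\omega<0$.
\end{itemize}
In both cases $T$ has $2|\omega|$ crossings, $r\geq 2$ is even, and
\begin{equation}\label{constants}
\sigma=2|\omega|-2\omega,\qquad \chi_0=r-1-2|\omega|.
\end{equation}

\begin{lemma}\label{diagram}
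Up to isotopy in $V$, the knot $k$ consists of $T\subset B$ together with two oppositely oriented strands making $2t$ right-handed half twists in $V-B$. The crossings of $T$ are all negative if $\omega>0$ and all positive if $\omega<0$.
\end{lemma}

\begin{proof}
If $\omega>0$, then $T$ is the clasp. Let $\omega<0$. Rational tangles with the same fraction are isotopic relative to the boundary \cite{Con}. Give a rising crossing the fraction $1$. Then the clasp has fraction $\frac1{2\omega}$, a horizontal right-handed half twist has fraction $-1$, and $T$ has fraction
\[
\Bigl(1+\frac1{2|\omega|-1}\Bigr)^{-1}=1+\frac1{2\omega}.
\]
So the clasp is $T$ followed by one right-handed half twist.

One arc of the clasp is oriented upward and the other downward, so the crossings are negative when $\omega>0$. When $\omega<0$, the extra half twist exchanges the two right-hand ends. The arcs of $T$ then pass through each row in the same vertical direction, and the crossings are positive.
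\end{proof}

\subsection{A single sum for the colored Jones function}

We use the Kauffman bracket $\langle\,\cdot\,\rangle$ with $A=q^{-1/4}$. A circle has value $-q^{1/2}-q^{-1/2}$. A crossing equals $q^{1/4}(1+q^{-1/2}e_i)$, where $1$ is its $B$--resolution and the Temperley--Lieb generator $e_i$ is obtained from it by a saddle move. A strand colored $n$ stands for $n$ parallel strands passing through a box, the Jones--Wenzl idempotent $f_n$. Degrees and leading terms of rational functions refer to their expansions at $q=\infty$.

\begin{lemma}\label{adequate}
Let $D$ be a diagram with $N$ crossings and some boxes. Take the $B$--resolution of each crossing and replace each box by parallel strands, obtaining a system $D_0$ of $v$ circles. Suppose that the two strands at a crossing, and any two neighboring strands of a box, always lie on different circles of $D_0$. Then the leading term of $\langle D\rangle$ is $q^{N/4}(-q^{1/2})^v$.
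\end{lemma}

\begin{proof}
We have $f_1=1$ and $f_{n+1}=f_n+\frac{[n]}{[n+1]}f_ne_nf_n$. By induction, $f_n$ is $1$ plus a combination of nonempty words in the $e_i$, in which a word of length $l$ has a coefficient of degree at most $-l/2$.

Expand all the boxes and crossings in $q^{-N/4}\langle D\rangle$. One term is $\langle D_0\rangle$. Every other term is a diagram obtained from $D_0$ by $l\ge1$ saddle moves, with a coefficient of degree at most $-l/2$. Each move changes the number of circles by one, and the first move lowers it. Such a term therefore has degree at most $-l/2+(v+l-2)/2<v/2$.
\end{proof}

\begin{proposition}\label{sum}
Put $h(n)=\frac\sigma4n(n+2)+\frac{\chi_0}2n$. For every knot $K$ and every $n\geq0$,
\begin{equation}\label{single}
J_{W,n+1}=\pm q^{h(n)}\sum_{j=0}^n(-1)^{2tj}\,u_{n,j}\;q^{-tj(j+1)}J_{K,2j+1},
\end{equation}
where each $u_{n,j}$ is a rational function with leading term $1$.
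\end{proposition}

\begin{proof}
We use three standard facts \cite{MV,Lic}.
\begin{enumerate}
\item A diagram of a knot $L$ with writhe $w$, colored $n$, has bracket equal to $\pm q^{-wn(n+2)/4}J_{L,n+1}$. The sign is $+$ if $n$ is even.
\item A tangle colored $n$, attached to the two $n$--edges of a trivalent vertex colored $(n,n,2j)$, multiplies the vertex by a scalar. For a right-handed half twist the scalar is $(-1)^{n-j}q^{n(n+2)/4-j(j+1)/2}$.
\item By fusion, the closure in $V$ of a two-string tangle colored $n$ is the sum, over $0\le j\le n$, of the core of $V$ colored $2j$ times the scalar in (2).
\end{enumerate}
Let $\lambda_{n,j}$ be the scalar of $T$. The diagram in Lemma~\ref{diagram} has writhe $-2\omega-2t$. Hence, after embedding $V$ along $K$,
\[
J_{W,n+1}=\pm q^{-\omega n(n+2)/2}\sum_{j=0}^n(-1)^{2tj}\lambda_{n,j}\,q^{-tj(j+1)}J_{K,2j+1}.
\]

Now $\lambda_{n,j}=\langle\Theta_T\rangle/\langle\Theta\rangle$, where $\Theta$ is the planar theta graph colored $(n,n,2j)$ and $\Theta_T$ has $T$ inserted in its two $n$--edges. We apply Lemma~\ref{adequate} to both. For $\Theta$ there are $n+j$ circles, and none runs twice through an edge. The diagram $\Theta_T$ has $2|\omega|n^2$ crossings. Its resolution consists of the circles of $\Theta$ together with $n$ parallel circles in each of the $r-1$ gaps between consecutive rows. Since $r\ge2$, the $2n$ horizontal strands in any one row lie on different circles, so the lemma applies.

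It follows that $\lambda_{n,j}$ has leading term $q^{|\omega|n^2/2}(-q^{1/2})^{(r-1)n}$, whatever the value of $j$. By \eqref{constants}, the total exponent $-\frac\omega2n(n+2)+\frac{|\omega|}2n^2+\frac{r-1}2n$ equals $h(n)$.
\end{proof}

\subsection{The maximum degree}

\begin{proof}[Proof of Proposition~\ref{degree}]
The $j$th summand in \eqref{single} has degree
\[
g(j)=d_+[J_{K,2j+1}]-tj(j+1),
\]
which does not depend on $n$. For large $j$, and in case (A) for all $j$,
\begin{equation}\label{g}
g(j)=(s-t)j(j+1)+2b_1j+\text{constant}.
\end{equation}

If $s>t$, then for large $n$ the summand with $j=n$ has strictly the largest degree. So $d_+[J_{W,n+1}]=h(n)+g(n)$.

Let $s\le t$. In case (A) the function $g$ is strictly decreasing, so the sum has degree $g(0)$. In case (B) the number $t$ is an integer, so all summands have leading coefficients of the same sign. The sum then has degree $\max_{j\le n}g(j)$, which is eventually constant because $g$ is eventually nonincreasing. In both cases $d_+[J_{W,n+1}]-h(n)$ is constant for large $n$.

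Replacing $n$ by $n-1$ gives the stated coefficients.
\end{proof}

\section{Slopes and Euler characteristics of surfaces in the pattern space}\label{sec:surfaces}

Let $X=V-\Int N(k)$. Let $(\mu_V,\lambda_V)$ and $(\mu_k,\lambda_k)$ be the preferred meridian-longitude pairs on its two boundary tori. For a properly embedded surface $S$, possibly one-sided, let $\widetilde S$ be the frontier of a regular neighborhood $N(S)$. It is two-sided and double covers $S$. In a knot exterior, $S$ and $\widetilde S$ have the same slope and the same ratio $\chi/\#$.

\begin{proposition}\label{surfaces}
\leavevmode
\begin{enumerate}
\item For all positive integers $\alpha,\beta$ there is a surface $S\subset X$ such that $\widetilde S$ is essential and $\chi(S)=\beta\chi_0-\alpha$. Its boundary consists of parallel essential curves on each torus, representing
\[
2\beta\lambda_V+(2\beta t+\alpha)\mu_V\qquad\text{and}\qquad\beta\lambda_k+(\beta\sigma+2\alpha)\mu_k .
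\]
\item If $\omega<0$, there is a surface $F\subset X$ disjoint from $\bdry V$ such that $\widetilde F$ is essential, $\chi(F)=\chi_0$, and $\bdry F$ is one curve of slope $\sigma$.
\end{enumerate}
\end{proposition}

\subsection{A test for essential surfaces}

\begin{definition}
Let $Y$ be a compact $3$--manifold and $\Gamma\subset\bdry Y$ a union of disjoint simple closed curves. The pair $(Y,\Gamma)$ is \emph{tight} if, whenever a properly embedded disk $\Delta$ meets $\Gamma$ transversely in at most one point, $\bdry\Delta$ bounds a disk in $\bdry Y-\Gamma$. In particular, no disk meets $\Gamma$ exactly once.
\end{definition}

The following pairs are tight:
\begin{itemize}
\item[(a)] an $I$--bundle over a surface, with $\Gamma$ the boundary of the zero section;
\item[(b)] a solid torus, with $\Gamma$ a single curve winding at least twice around it;
\item[(c)] a product $S^1\times S^1\times I$, with $\Gamma$ a single essential curve in the boundary.
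\end{itemize}
In (a), a disk meets $\Gamma$ an even number of times, and the horizontal boundary is $\pi_1$--injective. In (b) and (c), a disk meeting $\Gamma$ at most once has inessential boundary. That boundary therefore misses $\Gamma$ and bounds a disk missing $\Gamma$.

Let $S\subset X$ be a surface whose boundary curves are essential in $\bdry X$. Put $X_S=X-\Int N(S)$, and let $\Gamma_S$ consist of the cores of the annuli in $X_S\cap\bdry X$. \emph{If $(X_S,\Gamma_S)$ is tight, then $\widetilde S$ is essential.} Indeed, a compressing or boundary-compressing disk for $\widetilde S$ lies in $X_S$ or in the $I$--bundle $N(S)$. It can be arranged to cross $\Gamma_S$, respectively $\bdry S$, at most once, and this contradicts tightness.

A \emph{product disk} in $(Y,\Gamma)$ is a properly embedded disk $R$ meeting $\Gamma$ transversely in two points. To \emph{cut along $R$}, we cut $Y$ open and close up $\Gamma$ by an arc across each of the two copies of $R$.

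\begin{lemma}\label{cut}
If cutting $(Y,\Gamma)$ along a product disk $R$ gives a tight pair $(Y',\Gamma')$, then $(Y,\Gamma)$ is tight.
\end{lemma}

\begin{proof}
Suppose not. Among the disks violating tightness, choose $\Delta$ transverse to $R$ and with the fewest components of $\Delta\cap R$. Suppose that some component is a circle, or an arc that does not separate the two points of $R\cap\Gamma$. An innermost or outermost such component cuts off a subdisk of $R$ missing $\Gamma$. Surgery along this subdisk gives a violating disk with fewer intersections. Hence all components are arcs separating the two points, and we may assume that each crosses $\Gamma'$ once in either copy of $R$.

If there is such an arc, then $\Delta$ has at least two outermost subdisks, and one of them misses $\Gamma$. It is a disk in $Y'$ meeting $\Gamma'$ exactly once, which is impossible. So $\Delta$ misses $R$, and $\bdry\Delta$ bounds a disk in $\bdry Y'-\Gamma'$. This disk contains neither copy of $R$, because both meet $\Gamma'$. It therefore lies in $\bdry Y-\Gamma$, a contradiction.
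\end{proof}

\subsection{Construction of $S$}

Use the diagram of Lemma~\ref{diagram}. Shade the region of $T$ above the first row, the region below the last row, and the $r-1$ regions between rows. Joining them by a half-twisted band at each crossing gives a checkerboard surface $G_0\subset B$. It meets $\bdry D^2\times[0,1]$ in the top and bottom lines, and it meets each end of $B$ in two radial arcs.

Extend $G_0$ through $V-B$ by two strips, each joining one strand radially to $\bdry V$ and turning with the strands. We obtain a surface $G\subset X$ with
\[
\chi(G)=(r+1)-2|\omega|-2=\chi_0,\qquad [G\cap\bdry V]=2\lambda_V+2t\mu_V.
\]
The slope of the curve $G\cap\bdry N(k)$ is its linking number with $k$. At each crossing of $T$ the surface follows the $B$--resolution, so the crossing contributes $2$ if it is positive and $0$ if it is negative; see \cite[Lemma 4]{FKP}. In $V-B$ the two strands and their push-offs lie in one twisted ribbon. Their contributions cancel, since the strands are oppositely oriented. The slope is therefore $\sigma$.

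Let $P\subset X$ be a twice-punctured meridian disk of $V$ lying outside $B$. It has $\chi(P)=-1$ and meets $G$ in two radial arcs, each joining $\bdry N(k)$ to $\bdry V$. Let $\alpha P$ denote $\alpha$ parallel copies of $P$. Let $\beta G$ be a surface in the $I$--bundle $N(G)$ meeting each fiber transversely $\beta$ times.

Form $S$ by cutting and pasting $\beta G$ and $\alpha P$ along all their arcs of intersection, in the way that turns the grid of curves on $\bdry V$ into right-handed spirals. Because the arcs are radial, the grids around the two strands of $k$ also become right-handed spirals. So each copy of $P$ adds $\mu_V$ to the boundary class on $\bdry V$, and adds $2\mu_k$ to that on $\bdry N(k)$. Euler characteristic is additive under cutting and pasting. Thus $S$ has the boundary and Euler characteristic asserted in Proposition~\ref{surfaces}(1).

\subsection{The complements of the surfaces}

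\begin{proof}[Proof of Proposition~\ref{surfaces}]
(1) We cut $(X_S,\Gamma_S)$ along product disks until all the pieces are tight. Lemma~\ref{cut} then shows that $(X_S,\Gamma_S)$ is tight.

\smallskip
\emph{Step 1: the arcs of intersection.} At each such arc, cutting and pasting rounds off two opposite quadrants and joins the other two by a channel. A cross-section of the channel, of the form $\text{arc}\times I$, is a product disk: it meets $\Gamma_S$ once at each end of the arc. Cutting along all these disks leaves the components of $X$ split along $\beta G\cup\alpha P$. The new curves run across the faces lying in $\bdry X$ and along those edges at which there was a channel.

Consider a component lying between neighboring sheets of $\beta G$, or between neighboring sheets of $\alpha P$. It is an $I$--bundle. Each of its vertical faces on a sheet of the other family has a channel along exactly one of its two horizontal edges. So the curves run once along the vertical boundary, and the pair is of type (a).

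There is one other component. After untwisting $V-B$, we may identify it with $B-\Int N(G_0)$. Its curve $\Gamma$ consists of the two arcs of $T$ and two arcs on $\bdry B$, which we now locate. The surface $G_0$ divides $\bdry D^2\times[0,1]$ into a front and a back rectangle. A right-handed spiral crosses the front from upper left to lower right, so the channels of the front rectangle are at these two corners. Those of the back rectangle are at the other two corners. Hence $\Gamma$ joins the northwest end of $T$ to the southeast end across the front of $B$, and joins the southwest end to the northeast end across the back.

\smallskip
\emph{Step 2: the bigons.} The unshaded bigon between two consecutive crossings of a row is a product disk. When we cut along it, the new arc on its front copy joins the two over-strands, and the new arc on its back copy joins the two under-strands. The effect is to replace the two crossings by a single rising crossing. So we may assume that each of the $r$ rows has one crossing.

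\smallskip
\emph{Step 3: the solid torus.} Now $G_0$ is a twisted band whose core $\ell$ runs vertically from the top of $B$ to the bottom. So $B-\Int N(G_0)$ is a solid torus. Since $r$ is even, $\Gamma$ is a single curve, which visits the ends of $T$ in the order NW, SW, NE, SE. With this orientation it runs down both arcs of $T$ and up both arcs on $\bdry B$. It passes in front of $\ell$ once at each crossing and once on $\bdry B$, always from right to left. Thus $\Gamma$ winds $r+1\ge3$ times around the solid torus, and the pair is of type (b).

\smallskip
(2) Return to the original diagram of $k$, with its column of $2|\omega|$ positive crossings. Let $F$ be the strip between the two strands, running around $V$ from one side of the clasp to the other, together with a half-twisted band at each crossing of the clasp. Then $\chi(F)=1-2|\omega|=\chi_0$. As in the computation for $G$, each of these crossings contributes $2$ to the slope and the strip contributes nothing. So the slope is $4|\omega|=\sigma$.

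Cut $X_F$ along the bigons of the clasp, as in Step 2. Only one half-twisted band remains, so we obtain the exterior in $V$ of a M\"obius band along the core, with $\Gamma$ its edge. This pair is of type (c), and Lemma~\ref{cut} applies.
\end{proof}

\section{The Slope Conjecture for the doubles}\label{sec:slope}

We now glue surfaces along the torus $\bdry V=\bdry E(K)$ in $E(W)=X\cup E(K)$. The unknot has $b_1=\frac12$, so in both of our theorems $K$ is nontrivial.

\begin{proposition}\label{glue}
Let $K$ be a nontrivial knot.
\begin{enumerate}
\item $E(W)$ contains an essential surface with slope $\sigma$ and $\chi/\#=\chi_0$.
\item If $E(K)$ contains an essential surface $S_K$ with finite slope $s>t$, then $E(W)$ contains an essential surface with slope $\sigma+4(s-t)$ and
\[
\frac{\chi}{\#}=\chi_0-2(s-t)+2\,\frac{\chi(S_K)}{\#S_K}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
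Neighboring lifts of $k$ to the universal cover of $V$ have linking number $\pm\omega\ne0$. So $k$ does not lie in a ball in $V$, and $\bdry V$ is incompressible in $X$. It is also incompressible in $E(K)$, and hence in $E(W)$. In particular, $W$ is nontrivial.

A two-sided surface in $E(W)$ is therefore essential if it meets each of $X$ and $E(K)$ in an essential or empty surface. This is the usual argument. A compressing or boundary-compressing disk meeting $\bdry V$ minimally can have no innermost circle of intersection, and no outermost arc away from $\bdry N(W)$. So it lies in one of the two pieces, which is impossible.

(1) If $\omega>0$, use the plumbing of two bands that defines $k$. It is a genus one Seifert surface of a nontrivial knot, so it is essential, with slope $0$ and $\chi=-1$. If $\omega<0$, use the surface $\widetilde F$ of Proposition~\ref{surfaces}(2).

(2) Put $\beta=\#S_K$ and $\alpha=2(s-t)\beta$. Then $\alpha$ is a positive integer, because $s\beta$ and $2t$ are integers. The surface $S$ of Proposition~\ref{surfaces}(1) meets $\bdry V$ in the class $2\beta(\lambda_V+s\mu_V)$. So we may glue it to two parallel copies of $S_K$. The result $\Sigma$ has slope $\sigma+2\alpha/\beta=\sigma+4(s-t)$, and
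\[
\#\Sigma=\beta,\qquad\chi(\Sigma)=\beta\chi_0-\alpha+2\chi(S_K).
\]
The surface $\widetilde\Sigma$ meets $X$ in $\widetilde S$ and meets $E(K)$ in four copies of $S_K$. So it is essential, and it has the required slope and ratio.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Outside case \eqref{star}, hypothesis (A) of Proposition~\ref{degree} holds. If $s\le t$, the only Jones slope of $W$ is $\sigma$, which is a boundary slope by Proposition~\ref{glue}(1). If $s>t$, the only Jones slope is $\sigma+4(s-t)$. Since $s$ is a boundary slope of $K$, Proposition~\ref{glue}(2) applies.

In case \eqref{star}, the function $g$ in \eqref{g} is identically $g(0)=0$. So $d_+[J_{W,n+1}]\le h(n)$. The coefficient of $q^{h(n)}$ is $\pm\sum_{j\le n}(-1)^j\varepsilon_j$, where $\varepsilon_j\neq0$ is the leading coefficient of $J_{K,2j+1}$. This sum cannot vanish for two consecutive values of $n$. Hence the largest Jones slope of $W$ is $\sigma$, which is a boundary slope.
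\end{proof}

\begin{remark}\label{borderline}
What remains open in case \eqref{star} is whether cancellation can produce a second, smaller Jones slope. The case does not arise if $a(n)$ and $b(n)$ are constant. For then, with $n$ even, $\delta_K(n+2)-\delta_K(n)=(\tau+\frac12)(n+1)$ would not be an integer, although $J_{K,n}/[n]\in\Z[q^{\pm1}]$ for all $n$.
\end{remark}

\section{The Strong Slope Conjecture for the doubles}\label{sec:strong}

It remains to compare Euler characteristics with linear terms.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $S_K$ be an essential surface with slope $s$ and $\chi(S_K)/\#S_K=2b_1$. We first exclude \eqref{star}. In that case $\chi(S_K)=0$. Since $K$ is nontrivial, $S_K$ has no disk components, so it contains an essential annulus of slope $\tau+\frac12$. But an essential annulus in a knot exterior is a decomposing annulus or a cabling annulus, and so has meridional or integral slope \cite[Lemma 15.26]{BZ}.

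Thus hypothesis (A) of Proposition~\ref{degree} holds, and $W$ has the single Jones slope $4a_W$. Use Proposition~\ref{glue}(1) if $s\le t$, and Proposition~\ref{glue}(2) if $s>t$. In either case we obtain an essential surface with slope $4a_W$ and $\chi/\#=2b_W$. So $W$ satisfies $SS(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sign}]
Here hypothesis (B) of Proposition~\ref{degree} holds, so $W$ has the single Jones slope $4a_W$. As in the two preceding proofs, Proposition~\ref{glue} realizes this slope if $s$ is a boundary slope of $K$. It does so with $\chi/\#=2b_W$ if $K$ satisfies $SS(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arm} C. Armond, \emph{The head and tail conjecture for alternating knots}, Algebr. Geom. Topol. \textbf{13} (2013), 2809--2826.

\bibitem{BMT} K. L. Baker, K. Motegi and T. Takata, \emph{The Strong Slope Conjecture for twisted generalized Whitehead doubles}, Quantum Topol. \textbf{11} (2020), 545--608. Statement numbers refer to arXiv:1811.11673.

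\bibitem{BMTcable} K. L. Baker, K. Motegi and T. Takata, \emph{The Strong Slope Conjecture for cablings and connected sums}, New York J. Math. \textbf{27} (2021), 676--704.

\bibitem{BMTmazur} K. L. Baker, K. Motegi and T. Takata, \emph{The Strong Slope Conjecture and crossing numbers for Mazur doubles of knots}, arXiv:2204.05725.

\bibitem{BZ} G. Burde and H. Zieschang, \emph{Knots}, second edition, de Gruyter, 2003.

\bibitem{Con} J. H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in: Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem{FH} W. Floyd and A. Hatcher, \emph{The space of incompressible surfaces in a $2$-bridge link complement}, Trans. Amer. Math. Soc. \textbf{305} (1988), 575--599.

\bibitem{FO} W. Floyd and U. Oertel, \emph{Incompressible surfaces via branched surfaces}, Topology \textbf{23} (1984), 117--125.

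\bibitem{FKP} D. Futer, E. Kalfagianni and J. S. Purcell, \emph{Slopes and colored Jones polynomials of adequate knots}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1889--1896.

\bibitem{Gab} D. Gabai, \emph{Detecting fibred links in $S^3$}, Comment. Math. Helv. \textbf{61} (1986), 519--555.

\bibitem{Gqqp} S. Garoufalidis, \emph{The degree of a $q$-holonomic sequence is a quadratic quasi-polynomial}, Electron. J. Combin. \textbf{18} (2011), no. 2, Paper 4.

\bibitem{Gar} S. Garoufalidis, \emph{The Jones slopes of a knot}, Quantum Topol. \textbf{2} (2011), 43--69.

\bibitem{GL} S. Garoufalidis and T. T. Q. L\^e, \emph{The colored Jones function is $q$-holonomic}, Geom. Topol. \textbf{9} (2005), 1253--1293.

\bibitem{HS} J. Hoste and P. D. Shanahan, \emph{Computing boundary slopes of $2$-bridge links}, Math. Comp. \textbf{76} (2007), 1521--1545.

\bibitem{KT} E. Kalfagianni and A. T. Tran, \emph{Knot cabling and the degree of the colored Jones polynomial}, New York J. Math. \textbf{21} (2015), 905--941.

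\bibitem{Lac} M. Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. \textbf{88} (2004), 204--224.

\bibitem{Lic} W. B. R. Lickorish, \emph{An Introduction to Knot Theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem{LT} W. B. R. Lickorish and M. B. Thistlethwaite, \emph{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. \textbf{63} (1988), 527--539.

\bibitem{MV} G. Masbaum and P. Vogel, \emph{$3$-valent graphs and the Kauffman bracket}, Pacific J. Math. \textbf{164} (1994), 361--381.

\bibitem{Tan} T. Tanaka, \emph{The colored Jones polynomials of doubles of knots}, J. Knot Theory Ramifications \textbf{17} (2008), 925--937.

\end{thebibliography}

\end{document}
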